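# The solution sets of reachability synthesis for L/U parametric timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability synthesis asks for the parameter valuations under which a parametric timed automaton can reach a target location. For lower-bound/upper-bound automata (L/U-PTAs), this solution set is monotone and its emptiness is decidable. We ask which sets occur.

For any number of rational parameters in $[0,1]$, we prove that a set with no rational point on its frontier is the solution set of an L/U-PTA if and only if: (1) it is monotone; (2) it is recognizable in nondeterministic linear space; (3) points of denominator $N$ stay at distance at least $1/\mathrm{poly}(N)$ from the frontier. Upper-bound parameters alone, or lower-bound parameters alone, already give all these sets, with a single parametric clock.

With one parameter the classification is complete. The possible thresholds are the rationals and the non-Liouville irrationals whose Dedekind cut is context-sensitive.

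## 1. Introduction

A timed automaton [AD94] compares real-valued clocks with fixed constants. A parametric timed automaton (PTA) [AHV93] may also compare them with unknown parameters. Its analysis should return the valuations for which the system behaves as required, but even the emptiness of this set is undecidable.

The usual remedy is the class of L/U-PTAs [HRSV02], in which each parameter bounds clocks only from below or only from above. When all parameters are of one kind, one speaks of L-PTAs or U-PTAs.

**Problem of interest.** The *solution set* of an automaton is the set of rational valuations under which its target is reachable. An exact synthesis procedure must be able to describe these sets. Which sets are they?

### 1.1. Related work

**Decision problems.** Emptiness of the solution set is undecidable for PTAs, even with one bounded rational parameter and one parametric clock [Mil00]. For L/U-PTAs the solution set is monotone, and this makes emptiness decidable [HRSV02].

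**Synthesis.** Over integer parameters, the solution sets of L-PTAs and U-PTAs can be computed [BLT09]. For L/U-PTAs, there is no computable representation on which intersection with equality constraints can be tested for emptiness [JLR15]. André, Lime and Roux [ALR22] extend this to bounded domains, and leave synthesis open for L-PTAs and U-PTAs with rational parameters. Both negative results work on slices where a lower-bound parameter equals an upper-bound parameter. They do not describe the solution set elsewhere.

**Robustness.** Enlarging the guards of a timed automaton gives a monotone problem with one parameter. Safety under some positive enlargement is decidable [Pur00, DDMR08], and a sufficient enlargement can be bounded explicitly by pumping [BMS11]. For flat automata the largest safe enlargement can be computed [JR11].

**Origin of the techniques.** Our necessary condition extends the kind of pumping found in [BMS11]. It combines a variant of Puri's orbit graphs with a bound of Gimbert, Mascle and Totzke [GMT25] on the sequential flows of [CFO21]. Our converse construction computes at all scales simultaneously, an idea due to Hooper [Hoo66] and Gács [Gác86] in other settings. It also borrows dual-rail coding from monotone circuits, and moves data as in the Towers of Hanoi.

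### 1.2. Contribution

Let $Q=([0,1]\cap\mathbb Q)^d$. We write a valuation as a point $x\in Q$, with $x_i=p_i$ for an upper-bound parameter and $x_i=1-p_i$ for a lower-bound parameter. Increasing $x$ thus relaxes all constraints. The *size* $|r|$ of $r\in Q$ is the least integer $n\ge1$ such that $r$ has a common denominator at most $2^n$.

Let $S\subseteq Q$. A point $r\in Q$ is *critical* if each of its neighbourhoods meets both $S$ and $Q\setminus S$. The set $S$ is *separated* if, for some integer $\mu$ and all $r,r'\in Q$,

$$\|r-r'\|_\infty\le 2^{-\mu|r|}\quad\Longrightarrow\quad(r\in S\iff r'\in S).\tag{1}$$

**Theorem 1.1.** *Fix any partition of $d$ parameters into lower-bound and upper-bound parameters. A set $S\subseteq Q$ without critical points is the solution set of an L/U-PTA if and only if it is upward closed, separated, and in $\mathrm{NSPACE}(n)$. The automaton can be chosen with one parametric clock, non-strict guards and no invariants.*

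We draw three consequences.

1. Every nondecreasing Lipschitz function computable in linear space has a dense family of superlevel sets that are solution sets (Corollary 6.3). This holds for L-PTAs and U-PTAs, the classes left open in [ALR22], so their solution sets need not even be semi-algebraic.
2. With one parameter, all solution sets are classified (Corollary 6.4).
3. In the absence of critical points, the *safe* valuations of an L/U-PTA are the solution set of another L/U-PTA (Corollary 6.5).

For $d\ge2$, we do not classify the sets that have critical points, although the necessary conditions of Section 3 apply to them.

**Idea of the construction.** An L/U-PTA cannot measure a parameter exactly, since a run may always use less slack than is available. The exactness we need comes from the assumption $x\notin S$, which is the only case in which a wrong computation does harm.

Suppose the automaton has checked $x\ge r$ for some $r$ just below the frontier. Then $x\notin S$ also bounds some coordinate of $x$ from above. We turn this two-sided estimate into a reliable memory. With that memory the automaton finds a better $r$, which gives a larger memory, and so on.

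### 1.3. Outline

Section 2 fixes notation and Section 3 proves the necessary conditions. Section 4 introduces register machines, and Section 5 builds a tape in such a machine. Section 6 completes the proof and derives the consequences. Sections 7 and 8 summarize and conclude.

## 2. Preliminaries

### 2.1. Parametric timed automata

We use the syntax of [ALR22]. A *guard* is a conjunction of constraints $c\bowtie\sum_i\beta_ip_i+k$, where $c$ is a clock, $\bowtie$ is one of $<,\le,\ge,>$, $\beta_i\in\{0,1\}$ and $k\in\mathbb Z$.

A PTA has finitely many locations, each with a guard as invariant, and finitely many edges, each with a guard and a set of clocks to reset. A run starts in the initial location with all clocks at zero, and alternates real delays and edges. A clock is *parametric* if it is compared with a parameter.

In an L/U-PTA, each parameter occurs either only with $<,\le$ (upper-bound) or only with $\ge,>$ (lower-bound). We write $\mathrm{Sol}(\mathcal A)\subseteq Q$ for the solution set. It is upward closed, since a run at $x$ is also a run at every $x'\ge x$.

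Points of $Q$ are given as tuples of binary fractions, and distances use the maximum norm.

### 2.2. Known results

The class $\mathrm{NSPACE}(n)$ of context-sensitive languages is closed under complement [Imm88, Sze88]. We also use two other results.

**Lemma 2.1** (Mahler's transference and basis theorems; [Cas59, Chapters V and VIII]). *For each $m$ there is a constant $c_m$ with the following property. If the dual of a norm on $\mathbb R^m$ is at least $1$ on $\mathbb Z^m\setminus\{0\}$, then $\mathbb Z^m$ has a basis of vectors of norm at most $c_m$.*

A word of matrices in $\{0,1,2,\infty\}^{V\times V}$ defines a layered network, whose $j$-th matrix gives the capacities between layers $j-1$ and $j$. Fix a source in the first layer and a sink in the last. The next lemma is the single-pair case of [GMT25, Theorem 37].

**Lemma 2.2.** *For each finite $V$ there is $C$ with the following property. Over the words accepted by a nondeterministic automaton with $W\ge2$ states, the supremum of the maximum flows is either infinite or at most $W^C$.*

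## 3. Necessary conditions

**Theorem 3.1.** *For every L/U-PTA $\mathcal A$, the set $S=\mathrm{Sol}(\mathcal A)$ is in $\mathrm{NSPACE}(n)$, and there is $\mu$ such that (1) holds at every non-critical $r$.*

*Proof.* Add a clock that is reset on every edge. Replace each invariant by guards checked on leaving its location and, by a zero-delay edge, on entering it. Add a last edge, after the target, that resets all clocks. Let $H$ be the number of clocks.

Let $N\le2^{|r|}$ be a denominator of $r$, and multiply all durations by $N$. At $r$, the constants are now integers of absolute value at most $k_{\max}=O(N)$. A region is described by $O(|r|)$ bits [AD94], so $S\in\mathrm{NSPACE}(n)$.

Assume from now on that $r$ is not critical. Below, $\delta\in(0,1]$ is rational.

**Case $r\in S$.** Let $x(\delta)$ be obtained by subtracting $\delta/N$ from each nonzero coordinate of $r$. This tightens each constraint by $\beta\delta$, for an integer $0\le\beta\le d$.

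We have $x(\delta)\in S$ for small $\delta$. So the target stays reachable at $r$ when the constraints with $\beta>0$ are made strict. By the region graph, it is then reachable by a path with $W=2^{O(|r|)}$ edges.

The dates along this path obey a system of difference constraints. Such a system is feasible exactly when every simple cycle has nonnegative weight, and positive weight if it contains a strict constraint. Every simple cycle containing a constraint with $\beta>0$ therefore has weight at least $1$.

Hence the path remains feasible for $\delta=1/(2d(W+1))$. Every point of $Q$ within $\delta/N$ of $r$ lies above $x(\delta)$, and so belongs to $S$.

**Case $r\notin S$.** Let $x(\delta)$ be obtained by adding $\delta/N$ to each coordinate smaller than $1$. This relaxes each constraint by some $\beta\delta$ with $0\le\beta\le d$.

The *type* of a configuration consists of its location, the integer parts of the clocks capped at $k_{\max}+1$, and the weak order of all their fractional parts. There are $W=2^{O(|r|)}$ types. Take $C$ from Lemma 2.2 for $|V|=H$, and choose $\delta=2^{-O(|r|)}$ with $1/(d\delta)>W^C$. By monotonicity it suffices to show $x(\delta)\notin S$. Suppose instead that there is an accepting run at $x(\delta)$.

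After each edge, the dates of the last resets cut the circle $\mathbb R/\mathbb Z$ into at most $H$ *gaps*, numbered from the current date. The date of the next edge refines the gaps into at most $H+1$ *pieces*. Each piece lies in one old gap and one new gap.

Call a piece *short* if its length is at most $d\delta$. Give short pieces capacity $1$ and the others capacity $\infty$. Summing over pieces gives a matrix from old gaps to new gaps, with entries in $\{0,1,2,\infty\}$.

Form a finite automaton on the types, with one transition for each step of the run, labelled by its matrix. The piece lengths divided by $d\delta$ form a flow of value $1/(d\delta)$ from the single initial gap to the single final gap. By Lemma 2.2, for every $K$ some accepting path carries a flow of value $K$.

Distribute this flow over the pieces. Add the unit flow that splits each gap evenly among its pieces, and divide by $K+1$. All pieces along the path now have positive lengths, consistent from one step to the next and summing to $1$. Short pieces have length at most $2/(K+1)$.

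We turn the path into a run, maintaining the prescribed types and gap lengths. Consider a transition copied from an original step between dates $t$ and $t'$. Let $h$ be the increasing piecewise affine map, with $h(u+1)=h(u)+1$, that sends $t$ to the current date and gives each piece its new length. It sends old reset dates to new ones modulo $1$, and exactly for clocks below the cap. Fire the same edge at date $h(t')$. This preserves all comparisons with integers up to $k_{\max}$, and produces the next type and gap lengths.

Suppose an original constraint held only thanks to its relaxation. Its clock was then within $d\delta$ of the integer bound, so the difference was made of short pieces. The new difference is at most $2(H+1)/(K+1)$.

Since $K$ is arbitrary, $x(\delta')\in S$ for all $\delta'>0$. So $r$ is critical, a contradiction. ∎

## 4. Register machines

### 4.1. Translation into L/U-PTAs

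A *machine* has a finite nondeterministic control, an accepting state, and finitely many real registers, initially zero. Its operations on a register $y$ are

$$y:=0,\qquad y:=y\pm1,\qquad y:=y+x_i,\qquad \text{test } y\ge0 .$$

A failed test blocks the run. In a *run at $x$*, the operation $y:=y+x_i$ adds any amount in $[0,x_i]$. The run is *exact* if it always adds $x_i$. All operations are monotone, so every run has the same control path as an exact run.

**Lemma 4.1.** *Suppose a machine has no accepting run at points outside $S$. Suppose also that, for some integer $C$, it has at every point of $S$ an accepting run with all registers in $[-C,C]$. Then $S$ is the solution set of an L/U-PTA of the form stated in Theorem 1.1.*

*Proof.* For registers $y_1,\dots,y_m$, put $D=2C+5$ and $P=(m+1)D$. We use clocks $c_0,\dots,c_m$ and one parametric clock $c$.

Each operation takes one round, which ends by resetting $c_0$ when $c_0=P$. At the start of a round, $c_j=P-jD-y_j$. During the round, $c_1,\dots,c_m$ are reset in this order. By default $c_j$ is reset when $c_j=P$, that is, at time $jD+y_j$, and this preserves $y_j$. For the register being operated on, the rule is as follows.

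| Operation | Rule |
|---|---|
| $y_j:=0$ | Reset $c_j$ when $c_0=jD$. |
| $y_j:=y_j\pm1$ | Reset $c_j$ when $c_j=P\pm1$. |
| test $y_j\ge0$ | Reset $c_j$ when $c_j=P$, requiring $c_0\ge jD$. |
| add $x_i=p_i$ | Reset $c$ when $c_j=P$. Then reset $c_j$ while $c\le p_i$. |
| add $x_i=1-p_i$ | Reset $c$ at any time. When $c_j=P-1$, require $p_i\le c\le1$. Reset $c_j$ when $c=2$. |

The last two rules postpone the reset of $c_j$ by an arbitrary amount in $[0,x_i]$. An initial round sets all registers to zero.

Every timed run thus gives a run of the machine. Conversely, if the registers stay in $[-C,C]$, the events for $y_j$ occur within $C+2$ of time $jD$. They then come in the prescribed order. ∎

### 4.2. Forms and tapes

A *form* is an expression $f=a_0+\sum_ia_ix_i$ with integer coefficients. Its *height* is $\max_{i\ge0}|a_i|$. It is *positive* if $a_i\ge0$ for all $i\ge1$.

A machine with reliable storage for the coefficients can add a positive form to a register. It adds the terms $x_i$ and $\pm1$ one at a time, in a nondeterministic order, and counts them. In an exact run, some order keeps the register within $1$ of the interval between its initial and final values. Indeed, whenever the register differs from its final value, a remaining term has the sign needed to move toward it.

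A *tape of length $T$* holds $T$ bits, initially zero, and is accessed by *sweeps*. A sweep shows the bits to the caller from left to right, receives a replacement after each, and signals the end. By interleaving sweeps of a fixed number of tapes, a finite control simulates a nondeterministic Turing machine with $O(T)$ space. Left moves are guessed one cell ahead and then checked.

A *device* is a part of a machine with private registers. It is *loaded* by resetting it and feeding it a word, its *blueprint*. It then offers sweeps. A blueprint for length $T$ is:

- *safe at $x$* if, in every run at $x$, all answers are those of a tape of length $T$ (the device may block);
- *live at $r$* if the loading, and any finite dialogue with a tape of length $T$, can be carried out by an exact run at $r$ whose registers are bounded by a constant depending only on the device.

The *conjunction* of several devices passes each call to all of them, and blocks if their answers differ. It is safe if one of them is safe, and live if all are live.

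## 5. A reliable tape

In this section, forms involve only the variables $x_i$ with $i$ in a fixed nonempty set $I$. We store cell $k$ of a tape at a numerical scale $\varepsilon_k$, with $\varepsilon_0\gg\varepsilon_1\gg\cdots$. We first produce these scales, each from the previous one by boundedly many additions.

### 5.1. Ladders

Let $\kappa=1/200$. Fix positive integers $e,B,L$, with $L$ odd and $L\ge10B+22$. An *instruction* is a pair $(M,\rho)$, where $M\in\mathbb Z^{e\times e}$ has rows of $\ell^1$-norm at most $B$, and $\rho\in\mathbb Z^e$ satisfies $\|\rho\|_1\le L/2$.

**Definition 5.1.** A *ladder of length $T\ge1$* consists of a *base* and instructions $(M_k,\rho_k)$ for $0\le k<T$. The base consists of forms $\varepsilon_0,z_0$ and an $e$-tuple of forms $u_0=(u_0^1,\dots,u_0^e)$. For each $i\in I$, the coefficient of $x_i$ in $z_0$ must be at least six times the largest height in $\varepsilon_0,u_0$. We define

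$$u_{k+1}=M_ku_k,\qquad \varepsilon_{k+1}=Bu_k^1,\qquad z_{k+1}=Lz_k+\rho_k\cdot u_k .$$

The ladder is *valid at $x$* if the values at $x$ satisfy $\varepsilon_0\le1$ and, for all $k<T$,

$$\varepsilon_{k+1}>0,\qquad B\|u_k\|_\infty\le\kappa\varepsilon_k,\qquad L|z_k|+\sum_\nu|\rho_k^\nu u_k^\nu|\le\kappa\varepsilon_{k+1}.\tag{2}$$

These conditions imply $\varepsilon_{k+1}\le\kappa\varepsilon_k$ and $|z_k|,|z_{k+1}|\le\kappa\varepsilon_{k+1}$. The form $z_0$ has large coefficients but a small value. Adding it to every update will make all updates positive.

Fix an integer $\Lambda\ge1$. An integer $t\ge1$ is *resonant* for $r\in[0,1]^I$ if some rational point of $[0,1]^I$ with denominator at most $2^t$ lies within $2^{-\Lambda t}$ of $r$.

**Lemma 5.2.** *There are constants $e,B,L,E,A$, depending only on $I$ and $\Lambda$, with the following property. Let $0\le t_0<T$, and suppose that no $t\in(t_0,ET]$ is resonant for $r$. Then some ladder of length $T$, whose base has $O(t_0+1)$ bits, is valid at all points within $2^{-AT}$ of $r$.*

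*Proof.* Until the last paragraph, values of forms are taken at $r$. All scales $t$ used below exceed $t_0$ and are $O(T)$. We take $E$ large enough to cover them.

*Step 1: small bases.* For a non-resonant $t$, consider on real forms the norm

$$\max\big(2^t|f(r)|,\ 2^{-\Lambda t}\max_{i\in I}|a_i|\big).$$

Its dual at $(q,m)\in\mathbb Z\times\mathbb Z^I$ is $2^{-t}|q|+2^{\Lambda t}\|m-qr\|_1$. This is at least $1$ for $(q,m)\neq0$. The cases $q=0$ and $|q|\ge2^t$ are clear, and the others follow from non-resonance.

By Lemma 2.1, the group of forms has a *basis of scale $t$*, with values $O(2^{-t})$ and heights $2^{O(t)}$. By Cramer's rule, a form of height $2^{O(t)}$ has coordinates $2^{O(t)}$ in this basis. Applying this to the constant form $1$ shows that some basis element has absolute value at least $2^{-O(t)}$.

*Step 2: a slow descent.* Let $\varphi$ be the golden ratio and $F_m$ the Fibonacci numbers. Let $t_1$ be $t_0$ plus a large constant. We construct tuples $g_t$ of fixed length, for $t\ge t_1$, such that

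$$C^{-1}\varphi^{-t}\le g_t^1\le\|g_t\|_\infty\le C\varphi^{-t},\tag{3}$$

and such that $g_{t+1}$ is the image of $g_t$ under an integer matrix with bounded entries.

For $n=t_1,2t_1,4t_1,\dots$, let $b_n$ be a basis of scale $2n$. Up to sign, it has an element $\alpha_n$ with $2^{-O(n)}\le\alpha_n\le\varphi^{-2n}$. Let $m_n\ge1$ be least with $F_{m_n}\alpha_n\ge\varphi^{-2n}$, so that $m_n=O(n)$. For $n\le t<2n$, put

$$P_t=(F_{m+1}\alpha_n,\ F_m\alpha_n),\qquad m=m_n+2n-t .$$

Both entries are within constant factors of $\varphi^{-t}$. Within this range, $P_{t+1}=(P_t^2,P_t^1-P_t^2)$.

While this pair descends, we compute the next pair and the next basis by Horner's rule. Write $(P_{2n},b_{2n})=U_nb_n$. The integer matrix $U_n$ has entries smaller than $D^n$ in absolute value, for a constant integer $D$. Let $[\cdot]$ denote truncation toward zero, and put

$$H_t=[U_n/D^{2n-t}]\,b_n,\qquad g_t=(P_t,b_n,H_t)\qquad(n\le t<2n).$$

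Then $H_n=0$, and $\|H_t\|_\infty\le\|U_nb_n\|_\infty+\|b_n\|_1=O(\varphi^{-2n})$. This gives (3).

The next truncation equals $DH_t$ plus a bounded integer matrix times $b_n$. At $t=2n-1$ this yields $(P_{2n},b_{2n})$, and hence $g_{2n}=(P_{2n},b_{2n},0)$. So all transition matrices are bounded.

*Step 3: the ladder.* Put $\kappa'=\kappa/2$ and choose $h$ with $C^2\varphi^{-h}\le\kappa'$. Let $G_k=g_{t_1+hk}$, $\gamma_k=G_k^1$ and $R=C^2\varphi^h$. By (3),

$$\|G_{k+1}\|_\infty\le\kappa'\gamma_k,\qquad \gamma_k\le R\gamma_{k+1}.$$

Let $B$ bound the row norms of the matrices taking $G_k$ to $G_{k+1}$. Choose an odd $L\ge\max(10B+22,4R^2)$, and then $s\ge1$ with $2L(\kappa')^{s}\le\kappa'$. Set

$$\varepsilon_k=B\gamma_k,\qquad u_k=(G_{k+1},G_{k+s},G_{k+s+2}).$$

Take $M_k$ block diagonal. The first two conditions of (2) hold with $\kappa'$, and $\varepsilon_0\le1/2$ because $t_1$ is large.

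To obtain $z_0$, take a basis of scale $O(t_1)$ whose absolute values sum to at most $\gamma_{s+1}$. Expand the real form $Z\sum_{i\in I}(x_i-r_i)$ in this basis and round its coordinates. The result $z_0$ satisfies $|z_0|\le\gamma_{s+1}$, and its coefficients of $x_i$ are at least $Z-2^{O(t_1)}$. A suitable $Z=2^{O(t_1)}$ meets Definition 5.1, and the base has $O(t_1)$ bits.

Suppose $|z_k|\le\gamma_{k+s+1}$. Two divisions with truncation toward zero give

$$Lz_k=q\gamma_{k+s}+q'\gamma_{k+s+2}+z_{k+1},$$

with $|q|\le\kappa'L$, $|q'|\le R^2$ and $|z_{k+1}|\le\gamma_{k+s+2}$. The coefficients $-q,-q'$ define $\rho_k$, and $\|\rho_k\|_1\le L/2$. No two terms on the right have opposite signs. So the left side of the third condition of (2) is at most

$$2L|z_k|\le2L(\kappa')^s\gamma_{k+1}\le\kappa'\varepsilon_{k+1}.$$

Thus (2) holds at $r$ with $\kappa/2$ in place of $\kappa$. All forms have height $2^{O(T)}$, and all $\varepsilon_k$ are at least $2^{-O(T)}$. The ladder is therefore valid within $2^{-AT}$ of $r$, for $A$ large enough. ∎

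### 5.2. From a ladder to a tape

**Proposition 5.3.** *Fix $e,B,L$. There is a finite control, with finitely many registers, that has the following properties for every ladder.*

1. *It uses resets, tests, and additions of finitely many fixed integer combinations of the base forms. These combinations are positive forms.*
2. *It receives the $T$ instructions one at a time, and then offers sweeps.*
3. *If additions are exact at a point where the ladder is valid, then all answers are those of a tape of length $T$, every dialogue with such a tape can be completed, and the registers are bounded by an absolute constant.*

*Proof.* We describe a recursive process acting on a real vector $X$. We then show that a finite control can follow it using only tests $y\ge0$.

**Coordinates.** Let $\Gamma$ be the finite set of triples (instruction, data bit, stamp bit). The vector $X$ has the following coordinates:

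- a *stack*, made of three blocks indexed modulo $3$, each with two halves of $n$ coordinates;
- two *banks* $b\in\{0,1\}$, with coordinates $(b,\sigma)$ for $\sigma\in\Gamma\cup\{\#\}$;
- a *drift* coordinate $w$.

We write $\mathbf 1_\xi$ for the unit vector of coordinate $\xi$. Cell $k$, holding $\sigma$ and lying in bank $b$, contributes $3\varepsilon_k\mathbf 1_{(b,\sigma)}$ to $X$. The instruction it holds will always be $(M_k,\rho_k)$.

**Letters.** A *payload* is either empty or a triple $(\pm,\xi,\nu)$ with $0\le\nu\le e$. The index $\nu=0$ is allowed only for bank coordinates $\xi$. The value of the payload at level $k$ is $\pm u_k^\nu\mathbf 1_\xi$, where $u_k^0=\varepsilon_k$.

A *label* is a tuple $(j,b,\sigma,\sigma',\pi)$, with $2\le j\le L-2$, $b\in\{0,1\}$, $\sigma\in\Gamma\cup\{\#\}$, $\sigma'\in\Gamma$ and $\pi$ a payload. There are also two special labels $\star_b$, with payload $(+,(b,\#),0)$.

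The number of labels is $O(n)$. We fix $n$ large enough to assign them distinct two-element subsets of $\{1,\dots,n\}$. The *code* of a label in a block is the indicator vector of its subset, placed in the half given by the parity of $j$. Special labels use the first half, and $\star_b$ also denotes its code in block $0$.

A *letter* is a nonzero vector $a=v-v'$, where $v,v'$ are codes or zero, lie in the same block, and have disjoint supports. Its payload is that of $v$, or empty if $v=0$. Letters have at most four nonzero entries and are closed under negation. If $\pi_k(a)$ is the value of its payload, the *effect* of $a$ at level $k$ is

$$\Delta_k(a)=\varepsilon_ka+\pi_k(a)+z_k\mathbf 1_w .$$

**Words.** Given $(a,b,\sigma,\sigma')$, with $a$ in block $i$, we define a word $a_1\cdots a_L$. Put $v_1=v_{L-1}=0$. For $2\le j\le L-2$, let $v_j$ be the code in block $i+1$ of $(j,b,\sigma,\sigma',\pi^j)$, for payloads $\pi^j$ chosen below. Set

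$$a_1=a,\qquad a_j=v_j-v_{j-1}\quad(2\le j\le L-1),\qquad a_L=-a .$$

The first $j<L$ letters sum to $a+v_j$, and all $L$ letters sum to zero. We choose the payloads so that, whenever $\sigma'$ contains the instruction $(M_k,\rho_k)$,

$$\sum_{j=1}^L\Delta_k(a_j)=\Delta_{k+1}(a)+3\varepsilon_k\mathbf 1_{(1-b,\sigma')}-3\varepsilon_k\mathbf 1_{(b,\sigma)}.\tag{4}$$

The last term is omitted if $\sigma=\#$. By the recurrences of Definition 5.1, this takes:

- at most $4B$ payloads for $\varepsilon_{k+1}a$;
- at most $B$ for $\pi_{k+1}(a)$;
- at most $L/2$ for $(\rho_k\cdot u_k)\mathbf 1_w$;
- at most six for the cell;
- two that cancel the payloads of $a$ and $-a$.

The total is at most $5B+L/2+8\le L-3$, and the remaining payloads are empty. The word depends only on $(a,b,\sigma,\sigma')$, and not on $k$.

**Calls.** A *call of level $0$* with letter $a$ is one *step*, which adds $\Delta_0(a)$ to $X$.

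A *call of level $k+1$* with letter $a$ proceeds as follows. Let $b$ be the parity of the number of steps so far. Let $\sigma$ be the content of cell $k$, or $\#$ if that cell does not exist yet. Make a call of level $k$ with letter $a$. Then choose the new content $\sigma'$. Then make calls of level $k$ with letters $a_2,\dots,a_L$.

Since $L$ is odd, (4) shows by induction that a call of level $k$ adds $\Delta_k(a)$ and moves cells $0,\dots,k-1$, with updated contents, from bank $b$ to bank $1-b$. Its first step has letter $a$, and its last step has letter $\pm a$.

**Epochs.** An epoch starts at some parity $b$, with $X$ consisting only of $K$ cells in bank $b$. Initially $K=0$. The epoch is a single call with letter $\star_b$, of level $K'=K$ or $K'=K+1$. The second choice creates cell $K$, and is used only during loading, when $K<T$.

At the end, $X$ consists of the cells, now in bank $1-b$, and of $\Delta_{K'}(\star_b)$. We remove the latter by setting the stack, bank $b$ and $w$ to zero.

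**What is visible after a step.** Let $k$ be the highest level of a call that has just ended. This call is the $j$-th subcall, with $j<L$, of a pending call with data $a,b,\sigma$. If it is the whole epoch, we put $j=1$, $a=\star_b$ and $\sigma=\#$. We claim that, up to $25\kappa\varepsilon_k$ in each coordinate:

1. the stack equals $\varepsilon_kV$, where $V=a+v_j$;
2. the drift is zero;
3. if $j=1$, bank $b$ equals $\varepsilon_kV'$, for an integer vector $V'$ whose unique largest entry is at $\sigma$.

The cells below $k$ do not affect the stack or the drift, and they lie in bank $1-b$ when $j=1$. The rest of $X$ is $\sum_{m\ge k}Y_m$. Here $Y_m$ consists of cell $m$, as it was when the pending call of level $m+1$ began, together with the effects $\Delta_m$ of that call's completed subcalls. For a completed epoch, the only term is $\Delta_k(\star_b)$, and the claim is immediate.

Otherwise, apply (2) to $Y_m$. The terms $z_m$ and the payloads for $\rho_m$ contribute at most $\kappa\varepsilon_m$. There are at most $5B+4$ other payloads with $\nu\ge1$, and they contribute at most $9\kappa\varepsilon_m$. What remains is a stack vector with entries at most $\varepsilon_m$, the cell, and at most ten payloads with $\nu=0$.

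Hence $\|Y_m\|_\infty\le14\varepsilon_m$, and the levels above $k$ contribute at most $15\kappa\varepsilon_k$. This proves items 1 and 2. In item 3, if cell $k$ exists, $V'$ is three times the unit vector of $\sigma$, plus at most one signed unit vector. If it does not exist, then $a=\star_b$ and $V'$ is the unit vector of $\#$. The claim follows. The same estimates give $\|X\|_\infty\le15$.

**Registers.** We use one register $R_\ell$ for each integer linear functional $\ell$ of $\ell^1$-norm at most $3$ on the stack, on bank $0$, or on bank $1$.

At each step, $R_\ell$ receives the increment of $\ell(X)+w$. This increment is $z_0$ plus at most six forms among $\pm\varepsilon_0,\pm u_0^\nu$, so it is a positive form. The register is reset whenever its part of $X$ is set to zero, which happens at least every second epoch. Therefore

$$R_\ell=\ell(X)+w+w',$$

where $w'$ is zero or the final drift $z_K$ of the previous epoch. The registers are thus bounded. Since $k\le K'\le K+1$, (2) gives $|w'|\le\kappa\varepsilon_k$.

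For a functional on the stack, it follows that

$$|R_\ell-\varepsilon_k\ell(V)|\le101\kappa\varepsilon_k<\varepsilon_k .$$

So the test $R_\ell\ge0$ succeeds if $\ell(V)\ge1$, and fails if $\ell(V)\le-1$. When $j=1$, the same holds for bank $b$ and $V'$.

**Reading.** After each step, the control guesses a nonzero stack vector $\hat V$ with entries in $\{-1,0,1\}$. It tests every $R_\ell$ with $\ell(\hat V)\ge1$. The guess $\hat V=V$ passes.

Any other guess fails, because some $\ell$ has $\ell(\hat V)\ge1$ and $\ell(V)\le-1$. To find it, choose $\xi$ with $\hat V_\xi\neq V_\xi$.

- If both entries are nonzero, take $\ell=\hat V_\xi X_\xi$.
- If $V_\xi=0$, take $\ell=2\hat V_\xi X_\xi-V_\zeta X_\zeta$, for any $\zeta$ with $V_\zeta\ne0$.
- If $\hat V_\xi=0$, exchange $V$ and $\hat V$ in the previous case and negate.

When $j=1$, the control reads $\sigma$ in the same way. It guesses $\hat\sigma$ and tests the functionals $X_{(b,\hat\sigma)}-X_{(b,\tau)}$ for all $\tau\ne\hat\sigma$.

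**Choosing the next letter.** The control remembers the current parity, the last letter, the parity at the start of the epoch, and whether the epoch has created a cell.

If $V$ meets two blocks, these are $i$ and $i+1$ for a unique $i$ modulo $3$. Then $V$ determines $a$ and the label of $v_j$, and hence $a_{j+1}$.

If $V$ meets one block, then $V=a$ and $j\in\{1,L-1\}$. The last step lies in the block of $a$ exactly when $j=1$, so the two cases can be told apart.

- If $j=L-1$, the next letter is $-a$.
- If $j=1$, the control obtains $b$ from the parity and reads $\sigma$. If $\sigma\ne\#$, it chooses $\sigma'$ and continues with $a_2$.
- If $j=1$ and $\sigma=\#$, it ends the epoch, unless this is a loading epoch that has not yet created its cell. In that case it puts the next instruction and the data bit $0$ in $\sigma'$, and continues with $a_2$.

A call of any level begins with a step carrying its own letter. The control therefore follows the process without knowing $k$.

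**Sweeps.** Loading takes $T$ epochs, and each later epoch is a sweep. Within an epoch, cell $k$ is first read after $L^k$ steps, so first readings occur from left to right.

They are recognized by the stamp, which equals the starting parity of the epoch until the first reading flips it. A new cell is created with the flipped stamp. At a first reading during a sweep, the data bit is shown to the caller and replaced. At later readings, $\sigma'=\sigma$. Reading $\#$ signals the end. ∎

## 6. Sufficient conditions

Fix an upward closed, separated set $S\in\mathrm{NSPACE}(n)$, with $\mu$ as in (1). Let $r^{+n}$ be the point with coordinates $\min(r_i+2^{-n},1)$. Call $r$ *$n$-close* if $r\notin S$ and $r^{+n}\in S$. An $n$-close point is $n'$-close for all $n'\le n$.

### 6.1. Memory near the frontier

Resonances obstruct Lemma 5.2. We show that, by separation, a resonance among some coordinates always pins down a further coordinate. That coordinate supplies the missing memory.

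**Lemma 6.1.** *For every $I\subseteq\{1,\dots,d\}$ there are a device, an integer $A$ and an algorithm with the following property. From $T\ge1$ and an $AT$-close point $r$, the algorithm computes in space $O(T+|r|)$ a blueprint for length $T$. This blueprint is live at $r$, and safe at every $x\in Q\setminus S$ such that*

$$x\ge r\qquad\text{and}\qquad x_i\le r_i+2^{-AT}\quad(i\in I).$$

*Proof.* We use downward induction on $I$. Let $A'\ge1$ be a constant valid for all strict supersets of $I$. The *helper* is the conjunction of the devices for the sets $I\cup\{j\}$, with $j\notin I$.

If $I=\emptyset$, take $A=A'$ and use the helper. Since $r^{+AT}\in S$ and $x\notin S$, some $j$ has $x_j<r_j+2^{-AT}$. One member of the conjunction is therefore safe.

Let $I\ne\emptyset$. Put $\Lambda=\mu(A'+1)+1$, take the constants of Lemma 5.2, and increase $A$ so that $A\ge\Lambda E$ and $A\ge A'$. Resonance refers to the restriction $r_I$.

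*Claim. If $t\le ET$ is resonant, $x\ge r$ and $x\notin S$, then $x_j\le r_j+2^{-A't}$ for some $j\notin I$.*

Suppose not. Let $s_I$ be a rational point witnessing the resonance. For each $j\notin I$, choose a multiple $s_j$ of $2^{-A't}$ in $[r_j,x_j]$. Then $|s|\le(A'+1)t$.

By monotonicity, the coordinatewise maximum $\max(s,r^{+\Lambda t})$ is in $S$, and $\min(s,x)$ is not. Both points lie within $2^{1-\Lambda t}\le2^{-\mu|s|}$ of $s$. This contradicts (1) and proves the claim.

Let $t_0$ be the largest resonant $t\le ET$, or $0$ if there is none. If $I$ contains all indices, the claim with $x=r$ gives $t_0=0$, so no helper is needed. If $t_0\ge1$, the claim and the induction hypothesis give helper blueprints for length $\min(t_0,T)$ that are safe at $x$ and live at $r$.

The device has two modes, selected by its blueprint.

- If $t_0\ge T$, it uses the helper as its tape.
- If $t_0<T$, it runs the control of Proposition 5.3 on a ladder from Lemma 5.2, which is valid at both $r$ and $x$.

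In the second mode, the base has $O(t_0+1)$ bits. The base and the counters needed to add forms (Section 4.2) are kept on a fixed number of copies of the helper, of length $t_0$. If $t_0=0$, they are kept in the finite control.

At $x$ the helpers are safe, so the intended forms are added. Every run has the control path of an exact run, and Proposition 5.3 gives safety. At $r$ the helpers are live, and each form can be added in an order that keeps its register bounded. This gives liveness.

The blueprint consists of the mode, the helper blueprints and, in the second mode, the base and the instructions. It has $O(T)$ bits. Both $t_0$ and the ladder can be found by exhaustive search in space $O(T+|r|)$. Validity is a convex condition, so it suffices to check it at the vertices of the cube of radius $2^{-AT}$ around $r_I$. ∎

### 6.2. Proof of the characterization

Together with Theorem 3.1 and Lemma 4.1, the next proposition proves Theorem 1.1.

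**Proposition 6.2.** *Some machine satisfies the hypotheses of Lemma 4.1 for $S$.*

*Proof.* Take the device and the constant $A$ of Lemma 6.1 for $I=\emptyset$. The machine has two groups of copies of this device, which serve in turn as its working memory.

It runs in stages $T=1,2,4,\dots$. At stage $T$ its working tapes have length $T$. For $T=1$ they are held in the finite control. With $n=2AT$, a stage does the following.

1. Guess $r\in Q$ whose coordinates are multiples of $2^{-n}$.
2. For each $i$, reset a register, add the form $2^nx_i-2^nr_i$, and test the register.
3. Either verify $r\in S$ and accept, or verify that $r$ is $n$-close and continue.
4. Compute the blueprint for $r$ and length $2T$. Load it into the other group, and switch to that group.

Both $S$ and its complement are in $\mathrm{NSPACE}(n)$, so a stage needs $O(T)$ space. A fixed number of copies in each group therefore suffices.

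Let $x\notin S$, and consider any run at $x$. We show by induction that its working memory is always safe. If the memory is safe at some stage, passing step 2 implies $r\le x$. Hence $r\notin S$, and step 3 cannot accept. If the run continues, $r$ is $n$-close, and the next memory is safe by Lemma 6.1. So no run accepts.

Let $x\in S$. At each stage, guess $r_i=\lfloor2^nx_i\rfloor2^{-n}$. Then $r\le x\le r^{+n}$, so $r$ either belongs to $S$ or is $n$-close. Perform step 2 with the amounts $r_i$, and run each device exactly at the point for which it was loaded. These points lie below $x$, so this is a run at $x$.

By liveness, every stage can be completed with registers bounded independently of $x$. Once $n\ge\mu|x|$, separation gives $r\in S$, and the machine accepts. ∎

### 6.3. Consequences

Call $\Phi:[0,1]^d\to\mathbb R$ *computable in linear space* if $\Phi(r)$ can be approximated within $2^{-n}$ in space $O(|r|+n)$.

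**Corollary 6.3.** *Let $\Phi$ be nondecreasing in each variable, Lipschitz, and computable in linear space. Every nonempty open interval contains a real $\theta$ such that $\{r\in Q:\Phi(r)>\theta\}$ is the solution set of a U-PTA, and also of an L-PTA.*

*Proof.* Let $\lambda=3d+5$. We build nested closed dyadic intervals $J_n$ of length $2^{-\lambda n}$, for $n=n_0,2n_0,4n_0,\dots$, starting inside the given interval.

Split $J_n$ into $2^{\lambda n}$ parts of length $\eta=2^{-2\lambda n}$. There are at most $2^{(3d+2)n}$ points $r$ with $|r|\le2n$. For each of them, approximate $\Phi(r)$ within $\eta$, and discard the at most six parts within $2\eta$ of the approximation. Some part survives, and $J_{2n}$ is the first one. It can be computed in space $O(n)$.

The common point $\theta$ of these intervals satisfies $|\Phi(r)-\theta|\ge2^{-O(|r|)}$. So the superlevel set is decidable in linear space. It is separated because $\Phi$ is Lipschitz. Theorem 1.1 applies. ∎

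For example, $\Phi=\exp(x_1)+x_2$ gives solution sets that are not semi-algebraic. One may also take for $\Phi$ the signed distance to the frontier of an upward closed region of $\mathbb R^d$. If this distance is computable in linear space, then arbitrarily small translates of the region give solution sets.

Recall that an irrational $\theta$ is *not Liouville* if, for some $\mu$, we have $|\theta-a/N|\ge N^{-\mu}$ for all integers $a$ and $N\ge2$.

**Corollary 6.4.** *Let $d=1$, and let $S\subseteq Q$ be nonempty and upward closed, with infimum $\theta$. Then $S$ is the solution set of a U-PTA (equivalently, of an L-PTA) if and only if either $\theta$ is rational, or $\theta$ is not Liouville and $S\in\mathrm{NSPACE}(n)$.*

*Proof.* If $\theta$ is irrational, $S$ has no critical point, and it is separated exactly when $\theta$ is not Liouville. Theorem 1.1 applies.

If $\theta=a/N$, use $N$ consecutive delays, each at most $p$, and require a total duration of at least $a$. Strict bounds on the delays exclude the endpoint. For an L-PTA, use delays of at least $p$ and a total of at most $N-a$. ∎

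Every algebraic number in $[0,1]$ is thus a threshold. So is $\pi/4$, which is computable in linear space and not Liouville [Mah53]. The number $\sum_{n\ge1}2^{-n!}$ is not a threshold, although its digits are easy to compute.

**Corollary 6.5.** *Let $\mathcal A$ be an L/U-PTA with one parameter, or one whose solution set has no critical point. There is an L/U-PTA, with the roles of lower-bound and upper-bound parameters exchanged, that reaches its target under exactly those rational valuations in $[0,1]^d$ under which $\mathcal A$ does not.*

*Proof.* Exchanging the roles replaces $x$ by $\mathbf 1-x$. The map $S\mapsto\{\mathbf 1-x:x\in Q\setminus S\}$ preserves the conditions of Theorem 1.1 and Corollary 6.4, since $\mathrm{NSPACE}(n)$ is closed under complement. The empty set is trivially a solution set. ∎

## 7. Summary

Each row holds for every partition of the parameters, and hence for L-PTAs, U-PTAs and L/U-PTAs.

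| Case | Solution sets | Result |
|---|---|---|
| One parameter | Exactly the empty set and the rays whose endpoint is rational, or non-Liouville with a cut in $\mathrm{NSPACE}(n)$ | Corollary 6.4 |
| Any number of parameters, no critical point | Exactly the upward closed, separated sets in $\mathrm{NSPACE}(n)$ | Theorem 1.1 |
| Several parameters, with critical points | Necessary conditions only: upward closed, in $\mathrm{NSPACE}(n)$, and (1) at non-critical points | Theorem 3.1 |

## 8. Conclusion

The solution set of any PTA lies in $\mathrm{NSPACE}(n)$, by the region graph. Among sets without critical points, the L/U restriction adds only two further conditions: monotonicity and a Diophantine inequality. Allowing only one kind of parameter, or only one parametric clock, adds no more. Exact synthesis by polyhedra or polynomial constraints therefore needs restrictions of another nature.

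**Future work.** Three questions remain.

1. Which sets with critical points occur when there are several parameters?
2. What happens with a small fixed number of clocks? In our construction, the number of non-parametric clocks depends on $S$.
3. Is there a similar classification for the existence of an infinite run?
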